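\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}
\newcommand{\z}[1]{0^{(#1)}}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\nleT}{\nleq_{\mathrm T}}
\newcommand{\eqT}{\equiv_{\mathrm T}}
\newcommand{\cat}{{}^\frown}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\KO}{\mathcal O}
\newcommand{\wck}{\omega_1^{\mathrm{CK}}}
\newcommand{\J}[1]{{\textstyle\bigoplus}#1}
\newcommand{\dc}{\operatorname{dc}}

\begin{document}
\title{Pulling Down Joins: Mutual Subgenericity and Minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harrington and Gerdes show that the paths of any $\z\alpha$-computable tree can be copied onto a computable tree whose paths each resemble an $\alpha$-generic. We determine when the copy can be chosen so that finite sets of paths resemble mutual generics, with the same jumps and meets at every level: this is possible exactly when the space of paths is $\sigma$-compact. For arbitrary trees we make distinct paths form minimal pairs, and make every set $C\leT g^{(\beta)}$, for $g$ a path, satisfy $C\leT\z\beta$ or $g\leT C\oplus\z{\beta+2}$. The constant $2$ and the range $\beta+2\le\alpha$ are both optimal. A single computable tree has these last two properties for all $\beta<\wck$.
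\end{abstract}
\maketitle

\section{History}

Harrington introduced the tree pulldown method in 1976 to refute McLaughlin's conjecture, problem 63 of \cite{Fr}. Harrington and Gerdes \cite{HG} present it for all ordinal notations, standard and non-standard. Their theorems control the jumps of each path and the meets of these jumps with the sets $\z\gamma$. They also keep each path from being computed by a jump of another. They do not address joins of paths, common lower bounds of two paths, or the other degrees below a path.

There is earlier work on joins. For the first jump, Jananthan and Simpson \cite[\S6]{JS} give a perfect $\Pi^0_1$ class in Cantor space whose members are independent and have generalized low finite joins. The manuscript \cite{Ge10} presents a result of Harrington giving a sequence of $\Pi^0_1$ singletons that remain independent after $\alpha$ jumps. Theorems \ref{thm:std} and \ref{thm:dich} below compute the jumps and meets of all finite joins, on every space where that is possible.

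The closest work on minimality is by Gerdes \cite{Ge23}. Using a pulldown that descends two jumps at a time, he builds computable trees whose paths have minimal arithmetic degree, and he extends this to standard transfinite notations. Minimality on $\omega$-branching trees at a cost of two jumps is his idea. Here we obtain it at every level together with single-jump control and exact meets, we add minimal pairs, and we treat all recursive ordinals with one tree. Simpson \cite{Si75} earlier found a nonempty $\Sigma^1_1$ set of reals of minimal hyperdegree.

We take the tower of trees, and the delayed copying at limit levels, from \cite{HG}. We follow Simpson \cite{Si13} in replacing the priority argument by an oracle construction followed by the insertion of least witnesses. To these we add two devices. One is to treat all strings of a given weight at once, which controls joins. The other is to draw entries from a cohesive set, which lets adjacent levels of the tower share the work of minimality. No theorem of these papers is used in our proofs.

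\section{Notation}

Strings are elements of $\omega^{<\omega}$, reals are elements of $\omega^\omega$, and $\sigma^-$ is $\sigma$ without its last entry. We write $\dc P$ for the downward closure of a set $P$ of strings. Tuples are ordered by coordinatewise extension. A tuple of strings or reals \emph{meets} $W$ if one of its initial segments lies in $W$. A tuple of strings \emph{avoids} $W$ if none of its extensions meets $W$, and it \emph{decides} $W$ if it meets or avoids $W$. Domination means domination at all but finitely many arguments.

We write $\Phi^Z_e(\nu;m)$ for the $e$-th computation on input $m$ with oracles $Z$ and $\nu$, with no time bound. Two strings \emph{$\Phi$-split} if they give different convergent values at some $m$. Reals are \emph{mutually $Z$-generic} if every $Z$-c.e.\ set of tuples of the right length is decided by an initial segment of their tuple. We use three standard facts.
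\begin{enumerate}[label=(G\arabic*)]
\item If $\bar X$ is mutually $Z$-generic, then $(\bar X\oplus Z)'\eqT\bar X\oplus Z'$ uniformly, and no coordinate is computable in $Z$.
\item If $(\bar X,\bar U,\bar V)$ is mutually $Z$-generic and $C$ is computable in both $\bar X\oplus\bar U\oplus Z$ and $\bar X\oplus\bar V\oplus Z$, then $C\leT\bar X\oplus Z$.
\item If $\Phi^Z(X)=C\nleT Z$, then every initial segment of $X$ has $\Phi$-splitting extensions.
\end{enumerate}

The letters $\alpha,\beta,\gamma,\delta,\epsilon,\lambda$ denote ordinal notations, ordered by $<_\KO$, which we write as $<$. The sets $\z\beta$ are Kleene's $H$-sets. Thus for limit $\lambda$ the columns of $\z\lambda$ are the sets $\z{\lambda[n]}$, where $\lambda[n]$ is the fundamental sequence. For a finite set $A$ of reals, $\J A$ is its join in any order, and $\J\emptyset=0$. Meets are taken in the Turing degrees.

\section{Preliminaries}

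\begin{definition}
The \emph{weight} of $\sigma$ is $\wt\sigma=\sum_{i<|\sigma|}(\sigma(i)+1)$. A real \emph{stops} at $t$ if it has an initial segment of weight $t$. Finitely many reals are \emph{synchronized} if they have infinitely many common stops.
\end{definition}

There are finitely many strings of each weight. A single real is always synchronized.

\begin{definition}
An \emph{expansion} is a total map $\Gamma$ on strings with $\Gamma(\sigma\cat n)\supseteq\Gamma(\sigma)\cat k_{\sigma,n}$, where $k_{\sigma,n}$ is strictly increasing in $n$. It is \emph{level} if $\wt{\Gamma(\sigma)}$ depends only on $\wt\sigma$.
\end{definition}

Expansions are the total expansionary functions of \cite{HG}. They act injectively on strings and on reals. Both expansions and level expansions are closed under composition.

\begin{lemma}\label{lem:exp}
Let $\Gamma$ be an expansion.
\begin{enumerate}[label=(\alph*)]
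\item If $\tau\subseteq\Gamma(y)$ for a string or real $y$, then $\tau\subseteq\Gamma(\sigma)$ for some $\sigma\subseteq y$ with $\wt\sigma\le\wt\tau$. So if $\Gamma$ fixes all strings of weight at most $\wt\tau$, then $\tau\subseteq y$.
\item For any tree $S$, the tree $\dc\Gamma(S)$ is uniformly computable in $\Gamma\oplus S$, and $\Gamma$ maps $[S]$ homeomorphically onto its paths. Also $y\oplus\Gamma\eqT\Gamma(y)\oplus\Gamma$ uniformly.
\item If $\Gamma$ is level, it sends distinct strings of weight $t$ to distinct strings of a common weight $\ge t$. Hence it preserves synchronization.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $k_{\sigma,n}\ge n$. For (a), take the shortest $\sigma\subseteq y$ with $\tau\subseteq\Gamma(\sigma)$. For each $i<|\sigma|$, the entry of $\tau$ at position $|\Gamma(\sigma{\restriction}i)|$ exists and is at least $\sigma(i)$. The computability claim in (b) follows from (a). If a path of $\dc\Gamma(S)$ extends $\Gamma(\sigma)$, its next entry determines the unique $n$ for which it extends $\Gamma(\sigma\cat n)$, and $\sigma\cat n\in S$. This gives the rest of (b). Part (c) is immediate.
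\end{proof}

\begin{definition}
A class $\mathcal C$ of reals is \emph{uniformly $\alpha$-subgeneric} if the following hold for all $g\in\mathcal C$ and all $f\in\mathcal C\setminus\{g\}$.
\begin{enumerate}[label=(S\arabic*)]
\item $g^{(\beta)}\eqT g\oplus\z\beta$ for $\beta\le\alpha$, uniformly in $g$ and $\beta$.
\item $g^{(\beta)}\wedge\z\gamma=\z\beta$ for $\beta\le\gamma<\alpha$.
\item $g\nleT\z\beta$ and $f\nleT g^{(\beta)}$ for $\beta<\alpha$.
\end{enumerate}
It is \emph{$\alpha$-minimal} if the following hold for such $f,g$ whenever $\beta+2\le\alpha$.
\begin{enumerate}[label=(N\arabic*)]
\item If $C\leT g^{(\beta)}$, then $C\leT\z\beta$ or $g\leT C\oplus\z{\beta+2}$.
\item $f^{(\beta)}\wedge g^{(\gamma)}=\z\beta$ for $\beta\le\gamma<\alpha$.
\end{enumerate}
It is \emph{mutually $\alpha$-subgeneric} if it is uniformly $\alpha$-subgeneric and the following hold for all finite $A,B\subseteq\mathcal C$.
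\begin{enumerate}[label=(M\arabic*)]
\item $(\J A)^{(\beta)}\eqT\J A\oplus\z\beta$ for $\beta\le\alpha$, uniformly in $\beta$ and in a listing of $A$ without repetitions.
\item $(\J A)^{(\beta)}\wedge(\J B)^{(\gamma)}=(\J(A\cap B))^{(\beta)}$ for $\beta\le\gamma<\alpha$.
\end{enumerate}
\end{definition}

The first notion is that of \cite{HG}, with one correction. As printed there, (S2) also allows $\gamma=\alpha$. That case cannot hold in their main theorem, because the image of a computable path under a $\z\alpha$-computable map is computable in $\z\alpha$. It can be recovered by applying Theorem \ref{thm:std} at $\alpha+1$, at the cost of one jump in the homeomorphism.

We also use the following theorem of Kechris \cite{Ke}, stated for closed sets.

\begin{lemma}[Kechris]\label{lem:kechris}
Let $T$ be a hyperarithmetic tree. If $[T]$ is $\sigma$-compact, then one hyperarithmetic function dominates all its members. Otherwise $T$ contains the range of an expansion.
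\end{lemma}

Finally, if a path of a computable tree is dominated by $d$, then $d'$ computes a path of that tree. This is K\"onig's lemma applied below a finite modification of $d$. We call it the \emph{bounded path argument}.

\section{Main Theorems}

\begin{theorem}[Standard Version]\label{thm:std}
Let $\alpha\in\KO$, and let the tree $T$ and the function $b$ be computable in $\z\alpha$. There are a computable tree $T_0$ and a $\z\alpha$-computable expansion $\Gamma$, mapping $T$ into $T_0$ and $[T]$ homeomorphically onto $[T_0]$, such that
\begin{enumerate}
\item $[T_0]$ is uniformly $\alpha$-subgeneric and $\alpha$-minimal;
\item $\{\Gamma(y):y\in[T]\text{ is dominated by }b\}$ is mutually $\alpha$-subgeneric.
\end{enumerate}
Indices for $T_0$ and $\Gamma$ are computable from $\alpha$ and indices for $T$ and $b$.
\end{theorem}

\begin{theorem}[Non-standard Version]\label{thm:non}
There is a computable tree $T_0$, containing the range of an expansion, such that $[T_0]$ is uniformly $\alpha$-subgeneric and $\alpha$-minimal for every $\alpha$ on some path through $\KO$. One functional witnesses (S1) for all these $\alpha$.
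\end{theorem}

The next two theorems show that the restrictions in these statements are needed. A \emph{copy} of $T$ is a computable tree $T_0$ with $[T_0]$ homeomorphic to $[T]$.

\begin{theorem}[Joins]\label{thm:dich}
For a hyperarithmetic tree $T$, the following are equivalent.
\begin{enumerate}
\item $[T]$ is $\sigma$-compact.
\item For every $\alpha\in\KO$, some copy of $T$ has a mutually $\alpha$-subgeneric and $\alpha$-minimal class of paths.
\item In some copy of $T$, all paths $f,g$ satisfy $(f\oplus g)'\eqT f\oplus g\oplus0'$.
\item In some copy of $T$, no three distinct paths $f,g,h$ satisfy $h\leT(f\oplus g)'$.
\end{enumerate}
\end{theorem}

The homeomorphism we obtain in (2) is hyperarithmetic, but we do not claim that it is computable in $\z\alpha$.

\begin{theorem}[Optimality]\label{thm:opt}
Let $\beta\in\KO$.
\begin{enumerate}[label=(\alph*)]
\item Suppose a computable tree has no path computable in $\z{\beta+3}$. Then for each of its paths $g$ there is $C\leT g\oplus\z\beta$ with $C\nleT\z\beta$ and $g\nleT C\oplus\z{\beta+1}$.
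\item For every expansion $\Gamma\leT\z{\beta+1}$ there is $C\nleT\z\beta$ such that $C\leT\Gamma(y)\oplus\z\beta$ for continuum many $y$.
\end{enumerate}
\end{theorem}

By (a), the $2$ in the conclusion of (N1) cannot be lowered, for any path, once $\beta+3<\alpha$. By (b), both (N1) and (N2) must fail at $\beta$ when $\alpha=\beta+1$ and $T=\omega^{<\omega}$.

\section{Applications}

The first corollary strengthens the refutation of McLaughlin's conjecture by allowing parameters.

\begin{corollary}
There is a countable compact $\Pi^0_1$ class whose members are arithmetically independent and of minimal arithmetic degree, and one of whose members is not an arithmetic singleton relative to any finite set of the others.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:std} with $\alpha=\omega$ and $b=1$ to the tree of binary strings having at most one $1$. Independence follows from (M2) and (S3), and minimality from (N1) and (S3). Let $g$ be the non-isolated path, let $\bar f$ list some other paths, and let $\psi(\bar f,g)$ be a true arithmetic statement. By (M1), a single computation from $\bar f\oplus h\oplus\z\omega$ decides $\psi(\bar f,h)$ for all paths $h$ outside $\bar f$. So $\psi(\bar f,h)$ holds for all paths $h$ near $g$.
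\end{proof}

\begin{corollary}
There is an uncountable $\Pi^0_1$ class with no hyperarithmetic member whose members have pairwise distinct minimal arithmetic degrees. Each member $g$ with $\omega_1^g=\wck$ also has minimal hyperdegree.
\end{corollary}
\begin{proof}
Use (S3) and (N1) for the tree of Theorem \ref{thm:non}. If $\omega_1^g=\wck$, then every set hyperarithmetic in $g$ is computable in $g^{(\beta)}$ for some $\beta$ on the given path through $\KO$.
\end{proof}

The second assertion recovers Simpson's theorem from \cite{Si75}. The case $C=\KO$ of the last corollary is the solution of problem $57^*$ in \cite{HG}.

\begin{corollary}
For every set $C$ there is an uncountable $\Pi^0_1$ class such that, for all members $g$ and all $\beta\in\KO$, if $C\leT g^{(\beta)}$ then $C\leT\z\beta$.
\end{corollary}
\begin{proof}
By (N2), at most one path of the tree of Theorem \ref{thm:non} violates the conclusion. Restrict the tree to a cone that omits this path and contains uncountably many others.
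\end{proof}

\section{Towers of Trees}

\subsection{Defining Towers}

Each level of a tower will pass some information to the level above it. The information says what a computation outputs when a path takes a large enough next entry.

\begin{definition}
A \emph{forecast} is a pair of total functions $x(\tau,e,m)$ and $\theta(\tau,e,m)$. A set $C$ \emph{obeys} it along a real $Y$ if there is $e$ such that $C(m)=x(\tau,e,m)$ whenever $\tau\cat k\subset Y$ and $k\ge\theta(\tau,e,m)$.
\end{definition}

\begin{definition}\label{def:pull}
Fix an oracle $Z$, a tree $S$, a number $l$, and a $Z'$-computable \emph{incoming} forecast. A \emph{pulldown of $S$ over $Z$} consists of a tree $R\leT Z$, expansions $F,\Gamma\leT Z'$, and a $Z''$-computable \emph{outgoing} forecast, with these properties.
\begin{enumerate}[label=(P\arabic*)]
\item $\Gamma$ is level and fixes the strings of weight at most $l$, all of which lie in $R$. Also $\Gamma(S)\subseteq R$, $\Gamma([S])=[R]$, and $\Gamma(y)\oplus Z\eqT F(y)\oplus Z$ uniformly for $y\in[S]$.
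\item For each $Z$-c.e.\ set $W$ of $n$-tuples and all large $t$, the tuple $(F(\sigma_1),\dots,F(\sigma_n))$ decides $W$ whenever the $\sigma_i$ are distinct strings of weight $t$.
\item Each path of $R$ has infinitely many initial segments $\mu$ with $\mu\cat k\in R$ for all $k$. If $y_1,\dots,y_n\in[S]$ are distinct and synchronized, and $(\Gamma(y_i))_i$ does not meet the $Z$-c.e.\ set $W$, then some initial segment of $(\Gamma(y_i))_i$ has no extension in $W\cap R^n$.
\item If $y\ne y'$, then $F(y')\nleT F(y)\oplus Z$.
\item Every set $C\leT F(y)\oplus Z$ obeys the outgoing forecast along $y$.
\item Suppose $C\leT F(y)\oplus Z$, $C\nleT Z$, and $C$ obeys the incoming forecast along $\Gamma(y')$. If $y'=y$, then $y\leT C\oplus Z'$. If $y'\neq y$, then $y$ and $y'$ are synchronized.
\end{enumerate}
\end{definition}

By (P2), $F$ sends distinct synchronized reals to mutually $Z$-generic reals.

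\begin{definition}\label{def:tower}
Let $I$ be $\{\beta:\beta\le\alpha\}$ or a path through $\KO$. A \emph{tower} on $I$ consists of the following data, given uniformly.
\begin{enumerate}
\item Trees $T_\beta\leT\z\beta$ for $\beta\in I$.
\item For each non-maximal $\beta$, a tree $S_\beta\subseteq T_{\beta+1}$ and a pulldown $T_\beta,F_\beta,\Gamma_\beta$ of $S_\beta$ over $\z\beta$. The incoming forecast at $\beta+1$ is the outgoing forecast at $\beta$.
\item Level expansions $\Gamma^\gamma_\beta\leT\z\gamma$ for $\beta\le\gamma$, with $\Gamma^\beta_\beta$ the identity, $\Gamma^{\beta+1}_\beta=\Gamma_\beta$, and $\Gamma^\gamma_\beta=\Gamma^\delta_\beta\circ\Gamma^\gamma_\delta$ for $\beta\le\delta\le\gamma$.
\end{enumerate}
We require that $[T_\beta]\subseteq\Gamma^\gamma_\beta([T_\gamma])$ for $\beta\le\gamma$.
\end{definition}

For $g\in[T_0]$, let $g_\beta\in[T_\beta]$ be the real with $\Gamma^\beta_0(g_\beta)=g$. For non-maximal $\beta$, injectivity and (P1) give $g_{\beta+1}\in[S_\beta]$, and we put $g^*_\beta=F_\beta(g_{\beta+1})$. Uniformly,
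\begin{equation}\label{eq:levels}
g\oplus\z\beta\eqT g_\beta\oplus\z\beta\eqT g^*_\beta\oplus\z\beta .
\end{equation}
Call a finite set $A\subseteq[T_0]$ \emph{aligned} if $\{g_\beta:g\in A\}$ is synchronized for every $\beta\in I$. Singletons are aligned. If $A$ is aligned, the reals $g^*_\beta$ for $g\in A$ are mutually $\z\beta$-generic.

\subsection{From Towers to Mutual Subgenerics}

Fix a tower on $I$.

\begin{lemma}\label{lem:jump}
If $A$ is aligned, then $(\J A)^{(\beta)}\eqT\J A\oplus\z\beta$ uniformly for $\beta\in I$.
\end{lemma}
\begin{proof}
We use effective transfinite recursion. If the claim holds at $\beta$, then \eqref{eq:levels} gives $(\J A)^{(\beta)}\eqT\bigoplus_{g\in A}g^*_\beta\oplus\z\beta$. By (G1), the jump of this set is uniformly equivalent to $\bigoplus_{g\in A}g^*_\beta\oplus\z{\beta+1}$, and so to $\J A\oplus\z{\beta+1}$. The limit case follows from the uniformity.
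\end{proof}

\begin{lemma}\label{lem:meet}
If $A\cup B$ is aligned, $\beta\le\gamma$, and $\gamma$ is non-maximal in $I$, then $(\J A)^{(\beta)}\wedge(\J B)^{(\gamma)}=(\J(A\cap B))^{(\beta)}$.
\end{lemma}
\begin{proof}
Let $E=A\cap B$, and let $C$ be computable in both $(\J A)^{(\beta)}$ and $(\J B)^{(\gamma)}$. Lemma \ref{lem:jump} and (G2) at level $\gamma$ give $C\leT(\J E)^{(\gamma)}$. We may therefore assume $\beta<\gamma$ and $E\ne A$.

Let $\bar Y$ list the $g_\gamma$ for $g\in E$, and let $\bar U$ list those for $g\in A\setminus E$. Put $\Delta=F_\beta\circ\Gamma^\gamma_{\beta+1}$, so that $\Delta\leT\z\gamma$ and $\Delta(g_\gamma)=g^*_\beta$. There are functionals $\Phi$ with oracle $\z\beta$ and $\Psi$ with oracle $\z\gamma$ such that
\[C=\Phi(\Delta\bar Y,\Delta\bar U)=\Psi(\bar Y).\]
Let $W$ consist of the tuples $(\bar\eta,\bar\upsilon)$ such that, for some $m$, either
\begin{enumerate}[label=(\roman*)]
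\item $\Phi(\Delta\bar\eta,\Delta\bar\upsilon;m)$ and $\Psi(\bar\eta;m)$ converge to different values, or
\item no extension of $(\Delta\bar\eta,\Delta\bar\upsilon)$ makes $\Phi$ converge at $m$.
\end{enumerate}
Since $\beta+1\le\gamma$, the set $W$ is $\z\gamma$-c.e., and $(\bar Y,\bar U)$ does not meet it. By (P3) at $\gamma$, some initial segment $(\bar\eta_0,\bar\upsilon_0)$ has no extension in $W$ with all coordinates in $T_\gamma$. We may assume that its coordinates are pairwise incompatible, and that every immediate extension of a coordinate of $\bar\upsilon_0$ lies in $T_\gamma$.

Take a large common stop $s$ of $(\bar Y,\bar U)$, and let $(\bar\eta,\bar\upsilon)$ be the initial segment whose coordinates have weight $s$. Obtain $\bar\xi$ from $\bar\upsilon_0$ by appending to each coordinate the single entry that brings its weight to $s$. Then
\begin{equation}\label{eq:notW}
(\bar\eta',\bar\xi)\notin W\quad\text{whenever }\bar\eta\subseteq\bar\eta'\subset\bar Y.
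\end{equation}
For large $s$, the coordinates of $(\bar\eta,\bar\upsilon,\bar\xi)$ are distinct strings of weight $s$. By Lemma \ref{lem:exp}(c) and (P2) at $\beta$, we can choose $s$ so that $(\Delta\bar\eta,\Delta\bar\upsilon,\Delta\bar\xi)$ decides
\[D=\{(\bar a,\bar u,\bar c):(\exists m)\ \Phi(\bar a,\bar u;m){\downarrow}\ne\Phi(\bar a,\bar c;m){\downarrow}\}.\]
If it met $D$, then $\Phi(\Delta\bar\eta,\Delta\bar\xi)$ would disagree with $C=\Psi(\bar Y)$, contradicting \eqref{eq:notW} by clause (i). So it avoids $D$. Hence every convergent computation $\Phi(\bar a,\bar c;m)$ with $\bar a\subset\Delta\bar Y$ and $\bar c\supseteq\Delta\bar\xi$ has value $C(m)$.

Such a computation exists for every $m$. Otherwise $\Delta\bar Y$ does not meet the $\z\beta$-c.e.\ set
\[\{\bar a:(\exists\bar c\supseteq\Delta\bar\xi)\ \Phi(\bar a,\bar c;m){\downarrow}\}.\]
By genericity, some initial segment of $\Delta\bar Y$ then avoids this set, contradicting \eqref{eq:notW} by clause (ii). Searching for these computations shows that $C\leT\Delta\bar Y\oplus\z\beta\eqT(\J E)^{(\beta)}$.
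\end{proof}

\begin{lemma}\label{lem:min}
For every $\alpha\in I$, the class $[T_0]$ is uniformly $\alpha$-subgeneric and $\alpha$-minimal.
\end{lemma}
\begin{proof}
Lemmas \ref{lem:jump} and \ref{lem:meet}, with $A=\{g\}$ and $B=\emptyset$, give (S1) and (S2). Then (S3) follows from \eqref{eq:levels}, (G1) and (P4).

Let $\beta+2\le\alpha$, and suppose that $C\leT f^{(\beta)}$ and $C\nleT\z\beta$. By (S2), $C\nleT\z{\beta+1}$. Since $C\leT F_\beta(f_{\beta+1})\oplus\z\beta$, property (P5) says that $C$ obeys the outgoing forecast of level $\beta$ along $f_{\beta+1}=\Gamma_{\beta+1}(f_{\beta+2})$. Also $C\leT f^*_{\beta+1}\oplus\z{\beta+1}$. So (P6) at $\beta+1$ gives $f_{\beta+2}\leT C\oplus\z{\beta+2}$. This proves (N1).

For (N2), suppose also that $C\leT g^{(\gamma)}$, where $g\ne f$ and $\beta\le\gamma<\alpha$. If $\gamma\ge\beta+2$, then (N1) gives $f\leT g^{(\gamma)}$, contrary to (S3). Otherwise $C\leT g^*_{\beta+1}\oplus\z{\beta+1}$. Then (P6) at $\beta+1$, with $y=g_{\beta+2}$ and $y'=f_{\beta+2}$, shows that these two reals are synchronized. So $f^*_{\beta+1}$ and $g^*_{\beta+1}$ are mutually $\z{\beta+1}$-generic, and (G2) gives $C\leT\z{\beta+1}$. This is a contradiction.
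\end{proof}

\section{Constructing Towers}

\subsection{Pulldown Lemma}

We state the lemma for an arbitrary index $i$, which the recursion theorem will supply later.

\begin{lemma}\label{lem:pull}
From $Z$, $l$ and $i$ we can uniformly compute a tree $R\leT Z$. Given also a $Z'$-computable incoming forecast, we can uniformly produce expansions $F,\Gamma\leT Z'$ and a $Z''$-computable outgoing forecast. All these objects are total for every $i$. If $S$ is a tree and $\Phi_i^{Z'}$ is the characteristic function of $\dc F(S)$, then they form a pulldown of $S$ over $Z$.
\end{lemma}

\subsection{Construction Overview}

The map $\Gamma$ will be $F$ followed by a map that inserts witnesses.

\subsubsection{Witnesses}
Let $\chi=\Phi_i^{Z'}$, and let $\chi_s$ be its usual $Z$-computable approximation, which settles wherever $\chi$ converges. A \emph{witness} for $\nu$ is a number $s\ge|\nu|$ with $\chi_s(\mu)=1$ for all $\mu\subseteq\nu$. Let $w(\nu)$ be the least witness for $\nu$, or $0$ if there is none. Then $w\leT Z'$. Define an expansion by
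\[\widehat\nu=\nu\ \text{ if }\wt\nu\le l,\qquad \widehat{\nu\cat k}=\widehat\nu\cat k\cat w(\nu)\ \text{ if }\wt{\nu\cat k}>l.\]
Call $\nu$ \emph{good} if $\wt\nu\le l$ or $\nu^-$ has a witness. The good strings form a $Z$-c.e.\ tree, on which $\nu\mapsto\widehat\nu$ is partial $Z$-computable. Put
\[R=\{\widehat\nu,\ \widehat\nu\cat k:\nu\text{ is good},\ k\in\omega\}.\]
The positions reserved for witnesses can be read off from a string, and $Z$ can check whether a given number is the least witness for a given string. So $R$ is a $Z$-computable tree.

Suppose $\chi$ is the characteristic function of a tree $S^*$. Every string of $S^*$ has a witness. If $\mu\notin S^*$, then no sufficiently long extension of $\mu$ has one. Hence
\begin{equation}\label{eq:R}
[R]=\{\widehat X:X\in[S^*]\},
\end{equation}
and $\widehat X\oplus Z\eqT X\oplus Z$ uniformly for $X\in[S^*]$.

\subsubsection{Greedy extensions}
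Let $W_0,W_1,\dots$ list the $Z$-c.e.\ sets of strings. To define $G(\nu,k)$, start with $\nu\cat k$ as the current string and enumerate $W_0,\dots,W_k$. Whenever we find an extension of the current string that meets some $W_j$ with $j\le k$, and $j$ has not yet acted, $j$ acts by making that extension current. Let $G(\nu,k)$ be the final string.

Then $G\leT Z'$, and $G(\nu,k)$ decides $W_0,\dots,W_k$. Because the current string only grows,
\begin{equation}\label{eq:ce}
\{k:G(\nu,k)\text{ meets }W_j\}\ \text{ is $Z$-c.e.\ for each $\nu$ and $j$.}
\end{equation}

Let $K\leT Z'$ be the complement of a $Z$-maximal set, obtained uniformly by relativizing Friedberg's construction \cite{Fb}. Thus $K$ is infinite, and each $Z$-c.e.\ set contains either almost all or only finitely many of its elements.

\subsection{Stagewise Operation}

Let $(x,\theta)$ be the incoming forecast. We define $F$ using $Z'$, and put $\Gamma(\sigma)=\widehat{F(\sigma)}$. All functionals here have oracle $Z$. For $\wt\sigma\le l$, let $F(\sigma)=\sigma$.

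At stage $t>l$, call the strings of weight $t$ \emph{new} and those of smaller weight \emph{old}. Let $k_t$ be the least element of $K$ exceeding $l$, all earlier $k_{t'}$, and all \emph{restraints} declared at earlier stages. For each new $\sigma$ we maintain a string $\nu_\sigma$, which is only ever extended. The tasks within each step are performed one after another.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Set $\nu_\sigma=G(F(\sigma^-),k_t)$.
\item For each tuple $(\sigma_1,\dots,\sigma_n)$ of distinct new strings and each $j\le t$, extend $(\nu_{\sigma_1},\dots,\nu_{\sigma_n})$ to decide the $j$-th $Z$-c.e.\ set of $n$-tuples.
\item For each new $\sigma$, old $\rho$ and $j\le t$, ask whether some extension of $\nu_\sigma$ makes $\Phi_j$ converge at $|F(\rho)|$. If so, pass to such an extension and declare the value a restraint.
\item For each new $\sigma$, old $\rho$ and $e,j\le t$, ask whether $\nu_\sigma$ has $\Phi_j$-splitting extensions. If so, pass to one of them so that, for some $m$,
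\[\Phi_j(\nu_\sigma;m){\downarrow}\ne x(\Gamma(\rho),e,m).\]
Record this $m$ as $m(\sigma,\rho,e,j)$, and declare $\theta(\Gamma(\rho),e,m)$ a restraint.
\item Choose numbers $p_\sigma$ so that the strings $\widehat{\nu_\sigma\cat p_\sigma}$ all have the same weight. Set $F(\sigma)=\nu_\sigma\cat p_\sigma$.
\end{enumerate}
Step 5 is possible because the weight in question is $\wt{\widehat{\nu_\sigma}}+p_\sigma+w(\nu_\sigma)+2$. Each stage is finite and asks only questions that $Z'$ can answer.

\subsection{Verification}

Since the $k_t$ increase and exceed $l$, both $F$ and $\Gamma$ are expansions. Step 5 makes $\Gamma$ level, and Step 2 gives (P2). The rest of (P1) follows from the definition of $R$, from \eqref{eq:R} with $S^*=\dc F(S)$, and from Lemma \ref{lem:exp}(b).

\emph{Proof of (P3).} If $X\in[S^*]$ and $\nu\subset X$, then $\nu$ is good, so $\widehat\nu\cat k\in R$ for all $k$. This proves the first assertion.

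For the second, let $W^*$ be the set of tuples $(\nu_r\cat k_r)_r$ such that each $\nu_r$ is good and $(\widehat{\nu_r}\cat k_r)_r$ meets $W$. This set is $Z$-c.e., and $(F(y_r))_r$ does not meet it. By genericity, some initial segment $(\mu_r)_r$ avoids it. Suppose $(\tau_r)_r\in W\cap R^n$ extends $(\widehat{\mu_r})_r$. Choose good $\nu_r$ and numbers $k_r$ with $\tau_r\subseteq\widehat{\nu_r}\cat k_r$. Deleting the witness positions shows that $\mu_r\subseteq\nu_r\cat k_r$. But $(\nu_r\cat k_r)_r\in W^*$, a contradiction.

The proofs of (P4) and (P6) share an observation. Suppose $y$ and $y'$ are not synchronized. Then there are arbitrarily large $t>l$ at which $y$ stops and $y'$ does not. For such $t$, let $\sigma\subset y$ have weight $t$, and let $\rho$ be the longest old initial segment of $y'$. The next initial segment of $y'$ has some weight $t'>t$. Therefore
\begin{equation}\label{eq:idle}
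F(\rho)\cat k_{t'}\subset F(y'),\qquad\Gamma(\rho)\cat k_{t'}\subset\Gamma(y'),
\end{equation}
and $k_{t'}$ exceeds every restraint declared at stage $t$.

\emph{Proof of (P4).} If $y,y'$ are synchronized, use (G1) and (G2). Otherwise suppose $\Phi_j(F(y))=F(y')$, and take $t\ge j$, $\sigma$, $\rho$ as above. Step 3 declared the value $F(y')(|F(\rho)|)$ a restraint at stage $t$. By \eqref{eq:idle} this value is $k_{t'}$, a contradiction.

\emph{Proof of (P5).} Given $\tau,e,m$, let $W=\{\nu:\Phi_e(\nu;m){\downarrow}=1\}$. For large $n$, put $t=\wt\tau+n+1$. Then $F(\tau\cat n)$ extends $G(F(\tau),k_t)$, which decides $W$. By \eqref{eq:ce} and the choice of $K$, either $F(\tau\cat n)$ meets $W$ for almost all $n$, or it avoids $W$ for almost all $n$.

Using $Z''$, search for a number $n_0$ such that one of these alternatives holds for all $n\ge n_0$. Define the outgoing forecast at $(\tau,e,m)$ to have threshold $n_0$, with value $1$ in the first case and $0$ in the second. This definition makes no assumption on $i$. If $C=\Phi_e(F(y))$ is a set, it obeys this forecast along $y$ with index $e$.

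\emph{Proof of (P6).} Let $C=\Phi_j(F(y))$, and let $e$ be an index with which $C$ obeys $(x,\theta)$ along $\Gamma(y')$. Suppose $\sigma\subset y$ has weight $t>\max(l,e,j)$. By (G3), Step 4 records $m=m(\sigma,\rho,e,j)$ for every old $\rho$, and
\begin{equation}\label{eq:steer}
C(m)\ne x(\Gamma(\rho),e,m).
\end{equation}
If $y,y'$ are not synchronized, choose $\sigma,\rho$ as in \eqref{eq:idle}. Then $k_{t'}>\theta(\Gamma(\rho),e,m)$, so obedience contradicts \eqref{eq:steer}.

Now let $y'=y$, and suppose we know $\rho\subset y$ with $\wt\rho>\max(l,e,j)$. We claim that $y(|\rho|)$ is the least $n$ such that $m_n=m(\rho\cat n,\rho,e,j)$ is recorded and $C(m_n)\ne x(\Gamma(\rho),e,m_n)$. The true value has this property by \eqref{eq:steer}. If $n<y(|\rho|)$ and $m_n$ is recorded, then its restraint was declared before the stage that treated $\rho\cat y(|\rho|)$. So the entry following $\Gamma(\rho)$ in $\Gamma(y)$ exceeds that restraint, and obedience gives $C(m_n)=x(\Gamma(\rho),e,m_n)$.

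This proves the claim. Since $Z'$ can run the construction, $y\leT C\oplus Z'$. Lemma \ref{lem:pull} is proved. \qed

\subsection{Building the Tower}\label{ssec:build}

Fix $\alpha\in\KO$ and a tree $T_\alpha\leT\z\alpha$. Enumerate $I=\{\beta:\beta\le\alpha\}$, at most one element per stage, and let $l(\beta)$ be the stage at which $\beta$ appears. Call $[\beta,\gamma)$ \emph{$t$-quiet} if $l(\epsilon)\ge t$ for all $\epsilon\in[\beta,\gamma)$. This is decidable. If $\lambda$ is a limit, then for each $t$ the interval $[\delta,\lambda)$ is $t$-quiet for all large $\delta<\lambda$.

Given an index $d$, let $i_\beta$ be an index for $\Phi_d(\beta,\cdot)$. For $\beta<\alpha$, let $T_\beta$ be the tree $R$ of Lemma \ref{lem:pull} for $Z=\z\beta$, $l=l(\beta)$ and $i=i_\beta$.

Say that $\sigma$ is \emph{refuted at $\beta$} if there are $\tau\subseteq\sigma$ and a limit $\lambda\in I$ above $\beta$ such that
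\begin{enumerate}[label=(\roman*)]
\item $l(\lambda)\le|\sigma|$ and $[\beta,\lambda)$ is $\wt\tau$-quiet, and
\item the program for $T_\lambda$ rejects $\tau$ within $|\sigma|$ steps, consulting only columns $\z{\lambda[n]}$ with $\lambda[n]\le\beta$.
\end{enumerate}
The oracle $\z\beta$ can decide this. Let $S_\beta$ be the tree of strings in $T_{\beta+1}$ that are not refuted at $\beta$.

Let $F_\beta$ and $\Gamma_\beta$ be given by Lemma \ref{lem:pull}. The incoming forecast is the outgoing forecast of the predecessor of $\beta$ if there is one, and is constantly $0$ otherwise. This recursion has finite depth.

Whatever $d$ is, $\dc F_\beta(S_\beta)$ is uniformly computable in $\z{\beta+1}$, by a program found effectively from $d$. By the recursion theorem, choose $d$ so that $\Phi_d(\beta,\cdot)$ with oracle $\z{\beta+1}$ is its characteristic function. Then every level is a pulldown.

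To define $\Gamma^\gamma_\beta(\sigma)$, look for the largest $\epsilon\in[\beta,\gamma)$ with $l(\epsilon)<\wt\sigma$. If there is none, the value is $\sigma$. Otherwise it is $\Gamma^\epsilon_\beta(\Gamma_\epsilon(\sigma))$. This recursion terminates by well-foundedness.

\begin{lemma}\label{lem:tower}
These objects form a tower. The proof for $\beta\le\gamma$ uses well-foundedness only below $\gamma$.
\end{lemma}
\begin{proof}
Clearly $\Gamma^\gamma_\beta\leT\z\gamma$ uniformly and $\Gamma^{\beta+1}_\beta=\Gamma_\beta$. If $[\beta,\gamma)$ is $t$-quiet, then $\Gamma^\gamma_\beta$ fixes the strings of weight at most $t$.

We prove $\Gamma^\gamma_\beta(\sigma)=\Gamma^\delta_\beta(\Gamma^\gamma_\delta(\sigma))$ by induction on $\gamma$. If the $\epsilon$ in the definition exists and is at least $\delta$, apply the inductive hypothesis to $\epsilon$. Otherwise $\Gamma^\gamma_\delta(\sigma)=\sigma$ and $\Gamma^\gamma_\beta(\sigma)=\Gamma^\delta_\beta(\sigma)$.

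It follows that for limit $\lambda$ and any $t$, the map $\Gamma^\lambda_\beta$ agrees on strings of weight at most $t$ with $\Gamma^\delta_\beta$ for all large $\delta<\lambda$. By induction, all these maps are level expansions.

Finally we prove $[T_\beta]\subseteq\Gamma^\gamma_\beta([T_\gamma])$ by induction on $\gamma$. The successor case follows from (P1). Let $\gamma=\lambda>\beta$ be a limit, and let $Y\in[T_\beta]$. For $\delta\in[\beta,\lambda)$, write $Y=\Gamma^\delta_\beta(Y_\delta)$ with $Y_\delta\in[T_\delta]$. Then $Y_{\delta+1}\in[S_\delta]$ by (P1) and injectivity.

Given $\tau\subset Y$, choose $\delta$ with $[\delta,\lambda)$ $\wt\tau$-quiet. Lemma \ref{lem:exp}(a) gives $\sigma$ with $\wt\sigma\le\wt\tau$ and $\tau\subseteq\Gamma^\delta_\beta(\sigma)=\Gamma^\lambda_\beta(\sigma)$. By Lemma \ref{lem:exp}(b), $Y=\Gamma^\lambda_\beta(y)$ for some real $y$, and then $Y_\delta=\Gamma^\lambda_\delta(y)$.

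Suppose some $\tau\subset y$ is not in $T_\lambda$. For large $\delta<\lambda$, the interval $[\delta,\lambda)$ is $\wt\tau$-quiet, and the computation rejecting $\tau$ consults only columns with $\lambda[n]\le\delta$. Then $\tau\subset Y_{\delta+1}$, so long initial segments of $Y_{\delta+1}$ are refuted at $\delta$. This contradicts $Y_{\delta+1}\in[S_\delta]$. Hence $y\in[T_\lambda]$.
\end{proof}

We must also check that the fixed point loses no paths.

\begin{lemma}\label{lem:descent}
$\Gamma^\alpha_\beta(T_\alpha)\subseteq T_\beta$ for all $\beta\le\alpha$.
\end{lemma}
\begin{proof}
Fix $\sigma\in T_\alpha$ and put $\sigma_\beta=\Gamma^\alpha_\beta(\sigma)$. Call $\beta$ \emph{bad} if $\sigma_\beta\notin T_\beta$. In that case let $\tau$ be the shortest initial segment of $\sigma_\beta$ outside $T_\beta$, and put $m_\beta=\wt\tau$. Then $\beta<\alpha$ and $l(\beta)<m_\beta$.

By Lemma \ref{lem:exp}(a), there is $\rho\subseteq\sigma_{\beta+1}$ with $\wt\rho\le m_\beta$ and $\tau\subseteq\Gamma_\beta(\rho)$. By (P1), $\rho\notin S_\beta$. If $\rho\notin T_{\beta+1}$, then $\beta+1$ is bad and $m_{\beta+1}\le m_\beta$. Otherwise $\rho$ is refuted by some $\tau'\subseteq\rho$ and some limit $\lambda>\beta$. Then $\tau'\notin T_\lambda$, and quietness and Lemma \ref{lem:exp}(a) give $\tau'\subseteq\sigma_\lambda$. So $\lambda$ is bad and $m_\lambda\le m_\beta$.

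Iterating, one bad $\beta$ yields infinitely many $\epsilon$ with $l(\epsilon)<m_\beta$. This is impossible, since $l$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:std}]
Put $N(m)=\sum_{j<m}(b(j)+3)$. Define an expansion $\zeta\leT\z\alpha$ that fixes the empty string by $\zeta(\sigma\cat n)=\zeta(\sigma)\cat n\cat p$, where $p$ is least such that the result has weight at least $N(|\sigma|+1)$.

For a real $y$, consider the excess $r(m)=\wt{\zeta(y{\restriction}m)}-N(m)\ge0$. If $y(m)\le b(m)$, then $r(m+1)\le\max(0,r(m)-1)$. So if $b$ dominates $y$, then $\zeta(y)$ stops at $N(m)$ for almost all $m$. Any finitely many such reals $\zeta(y)$ are therefore synchronized.

Build the tower with $T_\alpha=\dc\zeta(T)$, and put $\Gamma=\Gamma^\alpha_0\circ\zeta$. By Lemmas \ref{lem:exp}, \ref{lem:tower} and \ref{lem:descent}, $\Gamma$ maps $T$ into $T_0$ and $[T]$ homeomorphically onto $[T_0]$. Lemma \ref{lem:min} gives (1). By Lemma \ref{lem:exp}(c), every finite subset of the class in (2) is aligned, so Lemmas \ref{lem:jump} and \ref{lem:meet} give (2). Every step was uniform.
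\end{proof}

\section{Non-Standard Construction}

We use the non-standard notations of Feferman and Spector \cite{FS}; see also \cite[Ch.~III]{Sa}. There is a c.e.\ set $I^*$ of apparent notations, linearly ordered by a c.e.\ relation and closed under predecessors and fundamental sequences, whose well-ordered initial segment is a path $\KO_1$ through $\KO$.

\begin{proof}[Proof of Theorem \ref{thm:non}]
The programs of Section \ref{ssec:build} can be written down for any $\alpha\in I^*$. Take $T_\alpha=\omega^{<\omega}$. This gives computable trees $T_0^\alpha$, uniformly in $\alpha$.

The set $\{\alpha\in I^*:[T^\alpha_0]\neq\emptyset\}$ is $\Sigma^1_1$, and it contains $\KO_1$ by Lemma \ref{lem:descent}. By $\Sigma^1_1$ boundedness it is not equal to $\KO_1$. Fix a non-standard member $\alpha$, and let $T_0=T_0^\alpha$.

For $\beta\in\KO_1$, the programs for $T_\beta$, $S_\beta$, $F_\beta$ and $\Gamma_\beta$ are total with the true oracles $\z\beta$ and $\z{\beta+1}$. Indeed, they refer to non-standard levels only through the bounded simulations in the definition of refutation. So each standard level is a pulldown, and the proof of Lemma \ref{lem:tower} gives a tower on $\KO_1$. Lemmas \ref{lem:jump} and \ref{lem:min} give the required properties of $[T_0]$.

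In particular, $T_0$ has paths but no hyperarithmetic path. By the bounded path argument, no path is dominated by a hyperarithmetic function. Lemma \ref{lem:kechris} then provides the expansion.
\end{proof}

\section{Limits of the Method}

\subsection{Joins}

The negative half of Theorem \ref{thm:dich} adapts the well-known argument that the product of two Miller forcings adds a dominating real. For the related combinatorics of superperfect rectangles, see \cite{Sp}.

\begin{proof}[Proof of Theorem \ref{thm:dich}]
Assume (1). By Lemma \ref{lem:kechris}, some hyperarithmetic $b$ dominates $[T]$. Apply Theorem \ref{thm:std} at a notation above $\alpha$ whose jump computes $T$ and $b$. This gives (2). Taking $\alpha=2$ in (2) gives (3) by (M1), and (4) by (M2) and (S3).

Now suppose (1) fails, and let $T_0$ be any copy of $T$. Then $T_0$ contains the range of an expansion $\Delta$. Let $\mu$ be a nondecreasing function with $\mu(t)\ge t$ that dominates both the settling function of $0'$ and some path of $T_0$ above $\Delta(\langle2\rangle)$.

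We define strings $\sigma_j,\tau_j$, writing $u_j=\wt{\Delta(\sigma_j)}$ and $v_j=\wt{\Delta(\tau_j)}$. Start with $\sigma_0=\langle0\rangle$ and some $\tau_0\supseteq\langle1\rangle$ with $u_0\le v_0$. Choose an immediate extension $\sigma_{j+1}$ of $\sigma_j$ so that the entry following $\Delta(\sigma_j)$ in $\Delta(\sigma_{j+1})$ exceeds $\mu(v_j)$. Then choose $\tau_{j+1}$ likewise, with an entry exceeding $\mu(u_{j+1})$. Let $f=\bigcup_j\Delta(\sigma_j)$ and $g=\bigcup_j\Delta(\tau_j)$.

If $u_j\le t\le v_j$, then $f$ has no stop in $(t,\mu(t)]$. If $v_j\le t\le u_{j+1}$, then $g$ has none. So the larger of the first stops of $f$ and of $g$ after $t$ is an $(f\oplus g)$-computable function of $t$ that dominates $\mu$.

Hence $0'\leT f\oplus g$, which refutes (3). By the bounded path argument, $(f\oplus g)'$ computes a path above $\Delta(\langle2\rangle)$, which refutes (4).
\end{proof}

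\subsection{Minimality}

Part (a) of Theorem \ref{thm:opt} rests on the connection between escaping functions and generics due to Andrews, Gerdes and Miller \cite{AGM}. We include the form of the argument that we need. Write $Z=\z\beta$.

\begin{proof}[Proof of Theorem \ref{thm:opt}(a)]
By the bounded path argument, no $Z''$-computable function dominates $g$. We show that $g\oplus Z$ computes a set that is $1$-generic relative to $Z'$.

Given a binary string $\rho$ and a number $n$, run the greedy procedure from $\rho$ for the first $n+1$ sets of binary strings that are c.e.\ in $Z'$. This gives a $Z'$-computable sequence $\rho=\rho_0\subseteq\rho_1\subseteq\cdots$. It is eventually constant, and its final value $\rho^*$ decides those sets. Take $Z$-computable approximations $\rho_{j,k}\to\rho_j$ with $\rho_{0,k}=\rho$. Let $r(\rho,n,k)=\rho_{j,k}$ for the largest $j\le k$ such that $\rho_{0,k}\subseteq\dots\subseteq\rho_{j,k}$. Then $r(\rho,n,k)\supseteq\rho^*$ for all $k\ge c(\rho,n)$, for some function $c\leT Z''$.

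Let $\pi_0$ be empty, and put $\pi_{n+1}=r(\pi_n,n,g(n))\cat0$. Suppose $g(n)<c(\pi_n,n)$ for all $n\ge n_0$. Starting from $\pi_{n_0}$, the oracle $Z''$ can then recursively compute a finite set of candidates for each $\pi_n$, and hence a bound on $g(n)$. This is impossible. So $g(n)\ge c(\pi_n,n)$ infinitely often, and $\bigcup_n\pi_n$ is $1$-generic relative to $Z'$.

Write this set as $C\oplus D$. Then $C\nleT Z$ and $D\nleT C\oplus Z'$. Since $D\leT g\oplus Z$, we get $g\nleT C\oplus Z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(b)]
We describe a $Z'$-computable construction that repeatedly extends a binary string $c$. By the recursion theorem we may use its index. Let $c_k$ be the last value of $c$ produced in $k$ steps when $Z'$ is replaced by its stage $k$ approximation, or the empty string if none is produced. The sequence $(c_k)$ is $Z$-computable, and every true value of $c$ is extended by almost all $c_k$.

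Define a monotone $Z$-computable map $\Phi$ on strings that fixes the empty string. Put $\Phi(\nu\cat k)=c_k$ if $c_k\supseteq\Phi(\nu)$, and $\Phi(\nu\cat k)=\Phi(\nu)$ otherwise.

The construction maintains a finite tree $P$ with $\Phi(\Gamma(\sigma))\subseteq c$ for all $\sigma\in P$. Initially $P$ contains only the empty string, and $c$ is its image under $\Phi\circ\Gamma$. At step $j$, select $\sigma\in P$, in such a way that each member is selected infinitely often. Search for $n$ with $\sigma\cat n\notin P$ and $\Phi(\Gamma(\sigma\cat n))\supseteq c$. All large $n$ qualify, because the entry $k$ following $\Gamma(\sigma)$ is then large, so that $c_k\supseteq c\supseteq\Phi(\Gamma(\sigma))$. Add $\sigma\cat n$ to $P$. Replace $c$ by a proper extension of $\Phi(\Gamma(\sigma\cat n))$ that is not an initial segment of the $j$-th partial $Z$-computable function.

The union $C$ of the values of $c$ is not computable in $Z$. Every node of the final tree $P$ has infinitely many immediate extensions, and $\Phi(\Gamma(y))=C$ for all $y\in[P]$.
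\end{proof}

Our theorems compute the meets of finite joins, but they do not describe every degree below such a join.

\begin{question}
For $T=2^{<\omega}$ and $\alpha=\omega$, can $T_0$ be chosen so that every set arithmetic in a finite join $\J A$ of paths is arithmetically equivalent to $\J E$ for some $E\subseteq A$?
\end{question}

\end{document}
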